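# A direct proof of the Prasad–Yu theorem on quasi-reductive group schemes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $R$ be a discrete valuation ring (DVR) with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. In [PY], an affine flat $R$-group scheme $\mathcal G$ is called *quasi-reductive* when

1) its generic fiber $G$ is smooth and connected,
2) its special fiber $\mathcal G_\kappa$ is of finite type, and
3) $H:=(\mathcal G_{\bar\kappa})^\circ_{\rm red}$ is reductive and $\dim H=\dim G$.

Answering a question of Vilonen, Prasad and Yu proved the following.

**1.1 Theorem** [PY, Theorem 1.2] *For a quasi-reductive $R$-group scheme $\mathcal G$,*

(a) *the $R$-algebra $R[\mathcal G]$ is finitely generated;*
(b) *$G$ is reductive;*
(c) *$\mathcal G_\kappa$ is connected.*

*Moreover, each of the following conditions implies that $\mathcal G$ is reductive over $R$, that is, smooth with connected reductive fibers:*

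(i) $\operatorname{char}\kappa\ne2$;
(ii) *$G_{\bar K}$ and $H$ have isomorphic root data;*
(iii) *$G_{\bar K}$ has no normal algebraic subgroup isomorphic to $\mathrm{SO}_{2n+1}$ with $n\geqslant1$.*

The proof in [PY] rests on Raynaud's theorem on normalization after base change, Néron smoothening, the maximality of hyperspecial subgroups, and the classification of special isogenies. For (a) it also classifies the good quasi-reductive models.

The simplest complete proof known to us is Vasiu's [V], which dispenses with Raynaud's theorem and with the classification of models. It uses smoothening, the theory of reductive group schemes of SGA3, the Cartan decomposition, finiteness of normalization, and a case-by-case description of ideals in the Lie algebras of simple groups. Fakhruddin [F] proved a generalization of (a) using excellence and Zariski's main theorem. Both [V] and [F] relax hypothesis 2), which we keep as in [PY].

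We give a proof of the whole of Theorem 1.1 that needs none of these tools. Its inputs are the structure theory of reductive groups over a field, Zariski's connectedness theorem, and basic commutative algebra.

The earlier proofs construct a second, reductive, model of $G$ and compare it with $\mathcal G$. We work inside $\mathcal G$. The key step is to lift a maximal torus of $H$ to $\mathcal G$ at the outset, without any smoothness, by taking the Jordan decomposition of a single matrix. Block Gaussian elimination then gives a big cell with a graded affine ring, and the theorem is read off from this cell. The exceptional case appears in one line: each root $a$ of $G$ has a positive integer multiple $b=qa$ which is a root of $H$, and $q$ divides $\langle b,b^\vee\rangle=2$.

The same method gives the companion result on closed immersions.

**1.2 Corollary** [PY, Corollary 1.3] *Let $\phi:\mathcal G\to\mathcal H$ be a homomorphism of affine $R$-group schemes of finite type, where $\mathcal G$ is reductive and satisfies* (i) *or* (iii). *If $\phi_K$ is a closed immersion, so is $\phi$.*

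Several ingredients come from earlier work, although we prove them here.

- The big cell of a model containing a split maximal torus is due to Bruhat and Tits [BT, 2.2.3]. For its construction from a cocharacter, compare [CGP, 2.1].
- The comultiplication computation in 4.5 is that of [PY, 8.6]. There it serves to classify models, after the finite type case of the theorem has been proved.
- Enlarging $\kappa$ and lifting points that generate dense subgroups of tori is a device from [V, 4.1–4.2], where it is used to control the smoothening.
- Approximating $\mathcal G$ by a model of finite type is common to [PY], [V] and [F].
- Lemma 2.2 is well known, as are the specialization properties in 3.2 (see [GG, §3]).

Section 2 concerns groups over a field. In Section 3 we lift tori. Section 4 proves Theorem 1.1 for group schemes of finite type, and Section 5 proves (a) and the corollary.

## 2 Roots and coroots

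**2.1** Let $G$ be a connected reductive group over a field $k$, with a split maximal torus $T$ and root datum $(X,\Phi,X^\vee,\Phi^\vee)$. A function $\varphi$ on a subgroup normalized by $T$ has *weight* $\chi\in X$ if $\varphi(tut^{-1})=\chi(t)\varphi(u)$. We use the following standard facts [Bo, §§13–14].

- $T$ is its own centralizer, $\Phi$ is reduced, and $\dim G=\dim T+|\Phi|$.
- Each root subgroup $U_a$ has an additive coordinate $x_a$ of weight $a$. Given a positive system $\Phi^+=-\Phi^-$, multiplication identifies $\prod_{a\in\Phi^\pm}U_a$ with a subgroup $U^\pm$, and $TU^+$ is a Borel subgroup. Thus $k[U^\pm]=k[x_a:a\in\Phi^\pm]$.
- $\langle U_a,U_{-a}\rangle$ has dimension 3, and the image of $a^\vee$ is a maximal torus in it.
- If $k=\bar k$, a one-dimensional smooth connected unipotent subgroup normalized by $T$ is a root subgroup.

**2.2 Lemma** *If $a^\vee\in2X^\vee$ for some $a\in\Phi$, then $G_{\bar k}$ has a normal subgroup isomorphic to $\mathrm{SO}_{2n+1}$ for some $n\geqslant1$.*

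PROOF. Let $G_1$ be the almost simple normal subgroup of $G_{\bar k}$ containing $U_a$, and choose a base of its root system containing $a$. For any neighbor $c$ of $a$ in the Dynkin diagram, $\langle c,a^\vee\rangle$ is even, hence equal to $-2$. A connected diagram has at most one multiple bond. So $a$ is either the only vertex or a short end vertex attached by a double bond, and $G_1$ has type $B_n$, $n\geqslant1$.

The cocharacter $a^\vee/2$ takes values in $G_1$. It is not in the coroot lattice, because $a^\vee$ belongs to a basis of that lattice. In type $B_n$ the coroot lattice has index 2 in the coweight lattice, so $G_1$ is the adjoint group $\mathrm{SO}_{2n+1}$. ∎

## 3 Models and their tori

**3.1 The base ring** The hypotheses of 1.1 and 1.2 are preserved by local extensions of DVRs. (For (iii), note that the almost simple factors of a reductive group are determined by its root datum.) The conclusions descend by faithful flatness. By [EGA, $0_{\rm III}$, 10.3.1] we may therefore assume from now on that *$R$ is complete and $\kappa$ is algebraically closed and uncountable*.

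To *extend $R$* will mean to replace it by its integral closure in a finite extension of $K$. This is again a complete DVR with residue field $\kappa$.

**3.2 Closures** Let $G$ be a smooth connected affine $K$-group. A *model* of $G$ will be a flat closed subgroup scheme $\mathcal G\subset\mathrm{GL}(L)$ with generic fiber $G$, where $L$ is a free $R$-module of finite rank.

A flat closed subscheme of an $R$-scheme is the schematic closure of its generic fiber. A morphism from a flat $R$-scheme factors through a given closed subscheme as soon as it does so over $K$.

In particular, the closure $\mathcal M$ in $\mathcal G$ of a smooth connected subgroup $M\subset G$ is a model of $M$. Put
$$M^\flat=(\mathcal M_\kappa)^\circ_{\rm red}.$$
Since $\mathcal M$ is flat and of finite type, $\dim M^\flat=\dim M$ [EGA, IV, 14.3.10]. If $M$ is normal in $G$, then conjugation $\mathcal G\times\mathcal M\to\mathcal G$ factors through $\mathcal M$, so $M^\flat$ is normal in $G^\flat$. If $M$ is unipotent, then the matrix identity $(g-1)^{\operatorname{rank}L}=0$ holds on $\mathcal M$, so $M^\flat$ is unipotent.

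**3.3 Lemma** *Let $\operatorname{Spec}A$ be a flat $R$-group scheme with generic fiber $G$, and let $F\subset A$ be finite. There is a model $\operatorname{Spec}B$ of $G$ with $F\subset B\subset A$. In particular, $\operatorname{Spec}A$ is a model if it is of finite type.*

PROOF. Enlarge $F$ so that it generates $K[G]$. Any finite subset of $A$ lies in a subcomodule $L$ that is finite, hence free, over $R$ [S, 1.5]. Let $B$ be the image of $R[\mathrm{GL}(L)]\to A$. The counit identity expresses each element of $L$ as a linear combination of matrix coefficients, so $L\subset B$. Thus $\operatorname{Spec}B$ is a flat closed subscheme of $\mathrm{GL}(L)$ with generic fiber $G$, and so is a model. ∎

**3.4 Lemma** *Let $\mathcal G$ be a model and $t\in\mathcal G(\kappa)$. After extending $R$, the point $t$ lifts to $\mathcal G(R)$.*

PROOF. Let $O$ be the local ring at $t$, and let $O'$ be its quotient by lifts of a system of parameters of $O/\pi O$. By flatness $\dim O=\dim O/\pi O+1$, so $\dim O'\geqslant1$. Since $O'/\pi O'$ is finite over $\kappa$ and $R$ is complete, $O'$ is finite over $R$ [M, Theorem 8.4]. The quotient of $O'$ by a non-maximal prime is then a domain that contains $R$ and is finite over it. Its inclusion in its integral closure gives the lift. ∎

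**3.5 Proposition** *Let $\mathcal G\subset\mathrm{GL}(L)$ be a model and $S\subset\mathcal G_\kappa$ a torus. After extending $R$, there is a closed split $R$-torus $\mathcal T\subset\mathcal G$ with $\mathcal T_\kappa=S$.*

PROOF. Let $X$ be the character group of $S$. As $\kappa$ is uncountable, there is a point $t\in S(\kappa)$ for which $\chi\mapsto\chi(t)$ is injective on $X$. Extend $R$ so that $t$ lifts to $g\in\mathcal G(R)$ and the eigenvalues of $g$ lie in $K$. They generate a subgroup $\Gamma\subset R^\times$. Since they reduce to the eigenvalues of $t$, there is a unique homomorphism
$$r:\Gamma\to X\qquad\text{with}\qquad r(\gamma)(t)=\gamma\bmod\pi .$$

The generalized eigenspaces of $g$ form a $\Gamma$-grading of $L_K$, that is, a homomorphism $\operatorname{Spec}K[\Gamma]\to\mathrm{GL}(L_K)$. It sends the point $\tau$ given by $\Gamma\subset K^\times$ to the semisimple part of $g$, which lies in $G$ [Bo, 4.4]. By the Vandermonde determinant, no nonzero element of the group algebra $K[\Gamma]$ vanishes at all powers of $\tau$. Hence the homomorphism factors through $G$. Put $\mathcal T=\operatorname{Spec}R[X]$. Composing with the map induced by $r$, we obtain
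$$\iota:\mathcal T_K\to\operatorname{Spec}K[\Gamma]\to G .$$

Factor the characteristic polynomial of $g$ as $\prod_\chi P_\chi$, where the monic polynomial $P_\chi$ collects the eigenvalues $\gamma$ with $r(\gamma)=\chi$. The $P_\chi$ are pairwise coprime modulo $\pi$, hence pairwise comaximal over $R$. Therefore
$$L=\bigoplus_\chi L_\chi,\qquad L_\chi=\ker\bigl(P_\chi(g):L\to L\bigr).$$
Here $L_\chi\otimes K$ is the $\chi$-weight space of $\iota$. Also $L_\chi\otimes\kappa$ is the $\chi(t)$-eigenspace of $t$, which is the $\chi$-weight space of $S$.

This grading of $L$ thus extends $\iota$ to a homomorphism $\mathcal T\to\mathrm{GL}(L)$ whose special fiber is the inclusion of $S$. It is a closed immersion because the weights of $S$ on $L_\kappa$ generate $X$. It factors through $\mathcal G$ because $\mathcal T$ is flat. ∎

The extension of $R$ cannot be avoided, even for quasi-reductive models [PY, 10.7 (ii)].

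## 4 Proof of Theorem 1.1 for models

In this section $\mathcal G\subset\mathrm{GL}(L)$ is a quasi-reductive model of $G$, so that $H=G^\flat$. Fix a maximal torus $S$ of $H$, and extend $R$ so that $S$ lifts to a split torus $\mathcal T\subset\mathcal G$. Put $T=\mathcal T_K$. The tori $S$ and $T$ have the same character group $X$.

**4.1 Proposition** *The group $G$ is reductive, and $T$ is a maximal torus of $G$.*

PROOF. After extending $R$, the unipotent radical of $G_{\bar K}$ descends to a subgroup $M$ of $G$. By 3.2, $M^\flat$ is a smooth connected unipotent normal subgroup of $H$. So $\dim M=\dim M^\flat=0$.

Let $Z$ be the centralizer of $T$ in $G$, which is smooth and connected. By flatness its closure centralizes $\mathcal T$, so $Z^\flat$ centralizes $S$. Hence $Z^\flat\subset S$ and $\dim Z\leqslant\dim T$. ∎

Let $\Phi,\Psi\subset X$ be the sets of roots of $(G,T)$ and $(H,S)$. Counting dimensions gives $|\Phi|=|\Psi|$. Choose a cocharacter $\lambda$ of $\mathcal T$ orthogonal to no element of $\Phi\cup\Psi$. It defines positive systems in both. We write $U_a,U^\pm$ for the subgroups of $G$ described in 2.1, and $\mathcal U_a,\mathcal U^\pm$ for their closures in $\mathcal G$. The corresponding subgroups of $H$ are denoted by $N_b,N^\pm$.

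**4.2 Block matrices** Choose a basis of $L$ consisting of $\mathcal T$-weight vectors, and group it into blocks by decreasing $\lambda$-weight. Let $\mathcal V^-,\mathcal Z,\mathcal V^+\subset\mathrm{GL}(L)$ be the groups of block lower unitriangular, block diagonal and block upper unitriangular matrices. By Gaussian elimination, multiplication identifies $\mathcal V^-\times\mathcal Z\times\mathcal V^+$ with the open subscheme $\mathcal W\subset\mathrm{GL}(L)$ on which the product $f$ of the leading block minors is invertible.

If $u$ lies in the root subgroup for a root $a$, then $u-1$ shifts weights by positive multiples of $a$. So
$$\mathcal U^\pm\subset\mathcal V^\pm,\qquad N^\pm\subset\mathcal V^\pm_\kappa,\qquad\mathcal T\subset\mathcal Z.$$

The weights of the coordinates on $\mathcal V^+$ are positive on $\lambda$, and those on $\mathcal V^-$ are negative. So each weight space of $R[\mathcal V^\pm]$ is finite over $R$. Let $\mathcal U$ be one of $\mathcal U^\pm,\mathcal U_a$. Its affine ring is a torsion-free graded quotient of $R[\mathcal V^+]$ or of $R[\mathcal V^-]$. Thus, for every $\chi\in X$,
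$$R[\mathcal U]_\chi\ \text{ is free over $R$, of finite rank }\dim_K K[\mathcal U_K]_\chi. \tag{$*$}$$

**4.3 Proposition** *The open subscheme $\Omega=\mathcal G\cap\mathcal W$ of $\mathcal G$ equals $\mathcal U^-\times\mathcal T\times\mathcal U^+$. Moreover, $N^\pm\subset\mathcal U^\pm_\kappa$ and $\Omega(\kappa)\subset H(\kappa)$.*

PROOF. The scheme $\Omega_K$ is integral of dimension $\dim G$. It contains $U^-\times T\times U^+$ as a closed subscheme of the same dimension, so the two coincide. Now $\Omega$ and $\mathcal U^-\times\mathcal T\times\mathcal U^+$ are flat closed subschemes of $\mathcal W$ with the same generic fiber, hence are equal. It follows that $\mathcal G\cap\mathcal V^\pm=\mathcal U^\pm$, which gives $N^\pm\subset\mathcal U^\pm_\kappa$.

Conjugation by $\lambda^{\pm1}$ contracts $\mathcal V^\pm_\kappa$ to the identity and preserves the closed subscheme $\mathcal U^\pm_\kappa$, so the latter is connected. Thus $\Omega_\kappa$ is connected, and it contains the identity. ∎

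**4.4 Proposition** *The special fiber $\mathcal G_\kappa$ is connected.*

PROOF. Let $o$ be the flag in $L$ with stabilizer $\mathcal Z\mathcal V^+$, and let $\mathcal F$ be the projective $R$-scheme of flags of its type. The map $v\mapsto vo$ identifies $\mathcal V^-$ with an open cell of $\mathcal F$, whose inverse image in $\mathrm{GL}(L)$ is $\mathcal W$.

Let $Y$ be the reduced closure in $\mathcal F$ of the image of $\mathcal G$ under $g\mapsto go$. It is integral and flat over $R$. The action $\mathcal G\times Y\to\mathcal F$ factors through $Y$, since it does so over $K$. By 4.3, the image of $\mathcal G$ meets the open cell in the closed subset $\mathcal U^-o$. Hence $Y\cap\mathcal V^-o=\mathcal U^-o$.

The ring $\Gamma(Y,\mathcal O_Y)$ is a domain, finite over $R$, and evaluation at $o$ maps it to $R$. So it equals $R$. Zariski's connectedness theorem says that a projective $R$-scheme with this property has connected fibers [Ha, III, 11.3]. Thus $Y_\kappa$ is connected.

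The orbit $H(\kappa)o$ is closed in $Y(\kappa)$, because the Borel subgroup $SN^+$ fixes $o$. It is also open, being the union of the $H(\kappa)$-translates of the open set $\mathcal U^-(\kappa)o$. So it is all of $Y(\kappa)$. Given $g\in\mathcal G(\kappa)$, we can therefore find $h\in H(\kappa)$ such that $h^{-1}g$ fixes $o$. Then $h^{-1}g\in\Omega(\kappa)\subset H(\kappa)$, and $g\in H(\kappa)$. ∎

**4.5 Proposition** *There is a bijection $\Phi\to\Psi$ sending each root $a$ to $a$ or to $2a$. If $a$ is sent to $2a$, then*
$$\operatorname{char}\kappa=2,\qquad a\notin2X,\qquad a^\vee\in2X^\vee .$$

PROOF. The unipotent group $U_a^\flat$ has dimension one and is normalized by $S$, so it equals $N_b$ for some $b\in\Psi$. Its affine ring is $\kappa[y]$ with $y$ of weight $b$, and is a graded quotient of $R[\mathcal U_a]\subset K[x_a]$. Hence $b=qa$ for an integer $q\geqslant1$. From
$$2=\langle b,b^\vee\rangle=q\,\langle a,b^\vee\rangle$$
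we get $q\in\{1,2\}$. The map $a\mapsto b$ is injective because $\Phi$ is reduced, and so it is bijective. It sends $-a$ to $-b$ because $\Psi$ is reduced.

Suppose that $q=2$. Then $\langle a,b^\vee\rangle=1$, so $a\notin2X$.

By $(*)$, the weight spaces of $R[\mathcal U_a]$ for $a$ and $2a$ are free of rank one. Let $x$ and $z$ be generators, and write $x^2=cz$ with $0\ne c\in R$. In $\kappa[y]$ the image of $x$ is zero and that of $z$ is not, so $c\in\pi R$. As $x$ is additive, comultiplication sends $z$ to
$$z\otimes1+(2/c)\,x\otimes x+1\otimes z .$$
This lies in $R[\mathcal U_a]\otimes R[\mathcal U_a]$, so $2/c\in R$. Thus $\operatorname{char}\kappa=2$.

Finally, $\langle U_a,U_{-a}\rangle^\flat$ has dimension 3 and contains $N_{\pm b}$, so it equals $\langle N_b,N_{-b}\rangle$. By flatness it contains the image of $a^\vee:\mathbb G_m\to S$. Since it has rank one, $a^\vee$ and $b^\vee$ are proportional. Pairing with $a$ gives $a^\vee=2b^\vee$. ∎

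**4.6 Proposition** *Under any one of the conditions* (i), (ii), (iii) *of Theorem 1.1, $\mathcal G$ is reductive over $R$.*

PROOF. Let $m$ be the number of roots that are doubled in 4.5. Under (i), $m=0$ by that proposition. Under (iii), $m=0$ by 4.5 and Lemma 2.2. Proposition 4.5 also gives $|\Psi\cap2X|=|\Phi\cap2X|+m$, so $m=0$ under (ii). In every case $\Phi=\Psi$.

By $(*)$ and 2.1, the source and target of the graded surjection $\kappa[\mathcal U^\pm_\kappa]\to\kappa[N^\pm]$ now have the same finite dimension in each weight. Hence $\mathcal U^\pm_\kappa=N^\pm$, and $\Omega_\kappa=N^-\times S\times N^+$ is smooth. By translation $\mathcal G_\kappa$ is smooth, and by 4.4 it equals $H$. So $\mathcal G$ is flat of finite type with smooth connected reductive fibers. ∎

## 5 Proof of Theorem 1.1 (a)

It remains to show that every quasi-reductive group scheme is a model. For an $R$-algebra $C$, we denote its $\pi$-adic completion by $\widehat C$. Recall that $\widehat C/\pi\widehat C=C/\pi C$, and that $\widehat C$ has no $\pi$-torsion if $C$ has none.

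**5.1 Lemma** *In the situation of Section 4, the $\pi$-adic completion of $R[\Omega]$ is a domain.*

PROOF. Give $x_a$ the degree $|\langle a,\lambda\rangle|>0$. By $(*)$, $R[\mathcal U^-\times\mathcal U^+]$ is a graded subring $\bigoplus_{n\geqslant0}Q_n$ of $K[x_a:a\in\Phi]$, with each $Q_n$ finite free over $R$. By 4.3, $R[\Omega]=\bigoplus_n Q_n\otimes R[X]$.

The completion $E$ of $R[X]$ is a domain, since it is $\pi$-adically separated, has no $\pi$-torsion, and $E/\pi E=\kappa[X]$ is a domain. The lemma follows from the inclusions of rings
$$\widehat{R[\Omega]}\ \subset\ \prod_{n\geqslant0}Q_n\otimes_RE\ \subset\ E[1/\pi][[x_a:a\in\Phi]].\qquad∎$$

**5.2 Lemma** *Let $C\to C'$ be a homomorphism of flat $R$-algebras, with $C$ noetherian and $\widehat C$ a domain. If $C/\pi C\to C'/\pi C'$ is surjective with nilpotent kernel, then it is an isomorphism.*

PROOF. By successive approximation, $\widehat C\to\widehat{C'}$ is surjective. Let $I$ be its kernel, and let $\mathfrak p$ be a prime of the noetherian domain $\widehat C$ minimal over $\pi$. Then $\mathfrak p$ has height one, and it contains $I$ because $I$ is nilpotent modulo $\pi$. If $I\neq0$, then $\mathfrak p$ is minimal over $I$, so $\pi$ is a zero divisor in $\widehat C/I=\widehat{C'}$. This is impossible, so $I=0$. ∎

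**5.3 End of the proof of Theorem 1.1** Let $\mathcal G=\operatorname{Spec}A$ be quasi-reductive. Since $\mathcal G_\kappa$ is of finite type, Lemma 3.3 gives a model $\mathcal G'=\operatorname{Spec}B$ of $G$ such that $B\subset A$ and $B\to A/\pi A$ is surjective. Thus we have closed subgroup schemes
$$H\subset\mathcal G_\kappa\subset\mathcal G'_\kappa .$$
As $\dim\mathcal G'_\kappa=\dim G=\dim H$, we get $H=(\mathcal G'_\kappa)^\circ_{\rm red}$, and $\mathcal G'$ is quasi-reductive.

Extend $R$ so that Section 4 applies to $\mathcal G'$, and let $\Omega=\operatorname{Spec}B_f$ be its big cell. By 4.4, $H=(\mathcal G'_\kappa)_{\rm red}$, so the kernel of $B/\pi B\to A/\pi A$ is nilpotent. Lemmas 5.1 and 5.2, applied to $B_f\to A_f$, show that $\mathcal G_\kappa$ contains the open subscheme $\Omega_\kappa$ of $\mathcal G'_\kappa$. The $H(\kappa)$-translates of $\Omega_\kappa$ cover $\mathcal G'_\kappa$, so $\mathcal G_\kappa=\mathcal G'_\kappa$.

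Hence $B\cap\pi A=\pi B$, which says that $A/B$ has no $\pi$-torsion. But $A[1/\pi]=B[1/\pi]$, so $A=B$. This proves (a), and the remaining assertions are Propositions 4.1, 4.4 and 4.6. ∎

**5.4 Proof of Corollary 1.2** Replace $\mathcal H$ by the schematic closure of $\phi_K(G)$. By 3.3, $\mathcal G=\operatorname{Spec}A$ and $\mathcal H=\operatorname{Spec}B\subset\mathrm{GL}(L)$ are then models of $G$, with $B\subset A$. We must show that $A=B$.

After extending $R$, any given torus in $\ker\phi_\kappa$ lifts to a split torus of $\mathcal G$ by 3.5. All weights of this lift on $L$ are zero, and $G$ acts faithfully on $L_K$, so the torus is trivial. Thus $(\ker\phi_\kappa)^\circ_{\rm red}$ is unipotent. Being normal in $\mathcal G_\kappa$, it is trivial.

The image of $\phi_\kappa$ is therefore reductive of dimension $\dim G$. So $\mathcal H$ is quasi-reductive, and it is reductive by Theorem 1.1. Now $\phi_\kappa$ is a surjection onto a reduced scheme, so $B/\pi B\to A/\pi A$ is injective. As in 5.3, this gives $A=B$. ∎

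## References

[Bo] A. Borel: *Linear algebraic groups*, 2nd ed., Grad. Texts in Math. **126**, Springer (1991).

[BT] F. Bruhat, J. Tits: *Groupes réductifs sur un corps local II*, Publ. Math. IHES **60**, 5–184 (1984).

[CGP] B. Conrad, O. Gabber, G. Prasad: *Pseudo-reductive groups*, 2nd ed., Cambridge University Press (2015).

[EGA] A. Grothendieck: *Éléments de géométrie algébrique*, Publ. Math. IHES (1960–1967).

[F] N. Fakhruddin: *On the finite generation of coordinate rings of affine group schemes over discrete valuation rings*, arXiv:1105.0862.

[GG] P. Gille, R. Guralnick: *Unipotent subgroups of stabilizers*, arXiv:2211.09876.

[Ha] R. Hartshorne: *Algebraic geometry*, Grad. Texts in Math. **52**, Springer (1977).

[M] H. Matsumura: *Commutative ring theory*, Cambridge University Press (1986).

[PY] G. Prasad, J.-K. Yu: *On quasi-reductive group schemes*, with an appendix by B. Conrad, J. Algebraic Geom. **15**, 507–549 (2006). Numbering as in arXiv:math/0405381.

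[S] J.-P. Serre: *Groupes de Grothendieck des schémas en groupes réductifs déployés*, Publ. Math. IHES **34**, 37–52 (1968).

[V] A. Vasiu: *On two theorems for flat, affine group schemes over a discrete valuation ring*, Cent. Eur. J. Math. **3**, 14–25 (2005). Numbering as in arXiv:math/0406351.
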